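\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Ex{\mathbb E}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\E{\mathcal E}
\def\L{\mathcal L}
\def\T{\mathcal T}
\def\W{\mathcal W}
\def\im{\mathrm i}
\def\ee{\mathbf e}
\def\hQ{\widehat Q}
\def\EPN{E_{\mathrm{PN}}}
\def\inter#1{\langle#1\rangle}

\begin{document}

\title[Small amplitude breathers and their Peierls--Nabarro barrier]
{Existence, number and Peierls--Nabarro barrier\\ of small amplitude breathers\\ in Klein--Gordon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K60, 34C25, 37K50, 34E05.}
\keywords{Breathers, Klein--Gordon lattices, Peierls--Nabarro barrier, exponentially small phenomena, linear instability.}

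\begin{abstract}
For the Klein--Gordon lattice on $\Z^n$ we obtain $2^n$ small amplitude breathers, in every dimension and for every energy subcritical power, with the optimal rate of approximation by the ground state of the nonlinear Schr\"odinger equation. For the cubic lattice in dimensions $1,2,3$ we prove that no other breather with odd harmonics lies near the ground state. We also find the sharp asymptotics of the exponentially small Peierls--Nabarro barrier, and we prove that every off-site breather is linearly unstable. These three results hold for all nonresonant couplings if $n=2,3$, and on an explicit interval of couplings if $n=1$. They rest on a band limited approximate solution and on a proof that the relevant Stokes constant is positive.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the breathers which bifurcate, at fixed coupling, from the bottom of the phonon band of a Klein--Gordon (KG) lattice. We construct them whenever the limiting nonlinear Schr\"odinger equation (NLS) has a ground state and the third harmonic lies above the band. For the cubic lattice we then count them, order them by their action, and prove the instability of those which are not centred at a site.

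Our starting point is the theorem of Bambusi, Paleari and Penati \cite{BPP10}. For the nonlinearity $|q|^{2p}q$ it gives $2^n$ breathers, namely the Sievers--Takeno, Page and hybrid modes. It requires $n\le2$, $\frac12\le p<\frac2n$ and a coupling $a<\frac12$. The bound $p<2/n$ is inherited from a constrained minimization for the discrete NLS (dNLS) \cite{BP10}, and it excludes the cubic lattice in the plane. We use instead the nondegeneracy of the ground state, through a reduction of the kind introduced in \cite{FW86}. This gives all $n$, all $a<2/n$ and all $p>0$ with $(n-2)p<2$.

The harder question is whether these are all the breathers near the ground state, and what distinguishes them. To every order in the amplitude, the centre of a breather is a free parameter. It is fixed only by the Peierls--Nabarro potential, which for the cubic lattice is exponentially small, so one needs a \emph{lower} bound on an exponentially small quantity. We cut off the wave numbers at $3\pi/2$ and solve the resulting translation invariant problem exactly. Poisson summation gives the action of this approximate solution as a function of its centre. Since the cutoff exceeds $\pi$, the square of the residual is negligible against the result. In every dimension the leading coefficient comes from the same Volterra equation, and we prove that it is positive by exhibiting invariant cones.

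Writing a Fourier transform as that of a soliton times a slowly varying factor, which solves a Volterra equation, is a device of formal exponential asymptotics \cite{AY95}. Rigorous asymptotics of exponentially small splittings are known for area preserving maps \cite{Gel99,GS01} and for the continuous KG equation on the line \cite{GGSZ}. In \cite{GS01} the Stokes constant of the H\'enon map is shown to be nonzero by a positivity argument. These works study invariant manifolds, and in our problem that approach would need a single space variable.

Breathers at weak coupling go back to \cite{MA94}. Small breathers in chains can be obtained by centre manifold reduction \cite{Jam03,JSC09}. In \cite{PPP} a nondegenerate dNLS soliton is continued to a KG breather in any dimension, for integer $p$ and coupling tending to zero. For the continuum limit of subcritical dNLS ground states see \cite{HJ26}. The closest rigorous work on the barrier is by Jenkinson and Weinstein \cite{JW16}. For the cubic dNLS with $n\le3$ they construct the on-site and off-site states and bound the differences of their energies and masses from above by an exponentially small quantity. They leave the signs as a conjecture. For the one dimensional dNLS, the selection of two centres and the exponentially small eigenvalues have been derived by formal asymptotics \cite{LKC25} and confirmed numerically \cite{KAS26}. We know of no earlier proof of an exact count, or of a lower bound on the barrier, for small KG breathers at fixed coupling.

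\section{Main results}

The lattice is
\begin{equation}\label{e.KG}
\ddot q_j=a(\Delta q)_j-q_j+\beta|q_j|^{2p}q_j,\qquad j\in\Z^n,\qquad
(\Delta q)_j:=\sum_{|j'-j|=1}(q_{j'}-q_j).
\end{equation}
By scaling $q$ we normalize $\beta>0$ so that $\beta^{-1}=\frac1\pi\int_0^{2\pi}|\cos\tau|^{2p+2}d\tau$. Thus $\beta=4/3$ when $p=1$. Throughout,
\begin{equation}\label{e.hyp}
n\ge1,\qquad 0<a<2/n,\qquad p>0,\qquad (n-2)p<2 .
\end{equation}

Let $\Delta_c$ be the Laplacian of $\R^n$ and let $Q$ be the unique positive radial $H^1$ solution of $-\Delta_cQ+Q=Q^{2p+1}$. We use the following classical facts \cite{BL83,Kwo89,Caz03,CGNT07}.
\begin{itemize}
\item[(Q1)] $Q$ is real analytic, and $Q$ and each of its derivatives are $O(e^{-|x|})$.
\item[(Q2)] In $L^2$, the kernel of $L_+:=-\Delta_c+1-(2p+1)Q^{2p}$ is spanned by $\partial_1Q,\dots,\partial_nQ$, and that of $L_-:=-\Delta_c+1-Q^{2p}$ by $Q$.
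\item[(Q3)] The complex valued minimizers of $\|v\|_{H^1}/\|v\|_{L^{2p+2}}$ are the nonzero multiples of the translates of $Q$.
\end{itemize}
For small $\mu>0$ and a centre $\xi\in\R^n$ put
\[
\omega:=\sqrt{1-a\mu^2},\qquad T:=\frac{2\pi}\omega,\qquad
\Psi^\xi_j(t):=(a\mu^2)^{\frac1{2p}}\,Q\big(\mu(j-\xi)\big)\cos(\omega t).
\]
We call a real solution $q\in C^2(\R;\ell^\infty)$ \emph{antiperiodic} if $q(t+T/2)=-q(t)$, that is, if it is $T$-periodic with only odd harmonics.

\begin{theorem}\label{t.1}
Assume \eqref{e.hyp}. There are $\mu^*,\delta,C>0$ such that, for $0<\mu<\mu^*$ and $\xi\in(\frac12\Z)^n$, equation \eqref{e.KG} has an antiperiodic solution $q^\xi$ which is even in $t$, is invariant under each reflection $j_i\mapsto2\xi_i-j_i$, and satisfies
\begin{equation}\label{e.est}
\big|\partial_t^m(q^\xi_j-\Psi^\xi_j)(t)\big|\le C\mu^{\frac1p+2}e^{-\mu|j-\xi|/2},\qquad m=0,1,2 .
\end{equation}
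It is the only antiperiodic solution with these symmetries and with $\sup_{j,t}|q-\Psi^\xi|\le\delta\mu^{1/p}$. The rate is optimal: $\sup_{j,t}|q^\xi-\Psi^\xi|\ge C^{-1}\mu^{\frac1p+2}$.
\end{theorem}

\begin{remark}
A nonzero decaying sequence has at most one centre of symmetry. So, up to lattice translations, we obtain $2^n$ different breathers, labelled by $\xi\in\{0,\frac12\}^n$. By \eqref{e.est} the error is $O(\mu^{\frac1p-\frac n2+2})$ in $H^2([0,T];\ell^2)$ and $O(\mu^{\frac1p+2})$ in the sup norm. The corresponding exponents in \cite{BPP10}, whose $\mu$ is a constant multiple of ours, are $\frac1p-\frac n2+1$ and $\frac1p-\frac n2+\frac32$.
\end{remark}

\begin{remark}
The condition $(n-2)p<2$ is necessary for $Q$ to exist. The condition $a<2/n$ says that $3\omega$ lies above the phonon band $[1,\sqrt{1+4na}]$ for small $\mu$.
\end{remark}

Now let $p=1$, so that $n\le3$. We need two constants. The first is the blow-up time $\rho$ of
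\begin{equation}\label{e.rho}
\Upsilon''+\frac{n-1}y\Upsilon'=\Upsilon^3-\Upsilon,\qquad \Upsilon(0)=Q(0),\quad\Upsilon'(0)=0 .
\end{equation}
It is finite (Appendix \ref{a.Q}), and it equals $\pi/2$ if $n=1$. For the second, let $g(\kappa)=g(\kappa,\tau)$, $0\le\kappa\le K:=3\pi/2$, be the series in $\cos\tau,\cos3\tau,\dots$ which solves
\begin{equation}\label{e.inner}
D_0(\kappa)g=2\beta\,g*g*g,\qquad g(\kappa)=\cos\tau+O(\kappa^2),\qquad
D_0(\kappa):=\frac{\partial_\tau^2+1}a+4\sin^2\frac\kappa2
\end{equation}
(see Lemma \ref{l.inner}). Here $(g*h)(\kappa)=\int_0^\kappa g(s)h(\kappa-s)ds$, pointwise in $\tau$. Denoting by a bar the mean over $\tau$, we set
\begin{equation}\label{e.Theta}
\Theta(a):=\overline{(g\mathbf 1_{[0,\pi]})^{*4}(2\pi)},\qquad
\EPN:=\frac{32\pi}3\,a^2\,\Theta(a)\Big(\frac\rho\mu\Big)^{\frac{n-1}2}e^{-2\pi\rho/\mu}.
\end{equation}
The Stokes constant $\Theta$ does not depend on $n$. Finally, the action of a $T$-periodic $q\in C^2(\R;\ell^2)$ is
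\[
\A(q):=\frac1T\int_0^T\sum_j\Big[\frac{q_j^2-\dot q_j^2}2-\frac a2q_j(\Delta q)_j-\frac\beta4q_j^4\Big]dt .
\]

\begin{theorem}\label{t.2}
The function $\Theta$ is real analytic on $(0,2)$ and positive on $(0,1]$. Let $p=1$, $n\in\{1,2,3\}$, $0<a<2/n$ and $\Theta(a)\ne0$. There are $\mu^*,\delta>0$ such that the following holds for $0<\mu<\mu^*$.
\begin{itemize}
\item[(i)] Let $q$ be an antiperiodic solution of \eqref{e.KG} which satisfies one of the conditions
\begin{itemize}
\item[(a)] $\sup_{j,t}|q_j(t+t_0)-\Psi^{\xi_0}_j(t)|\le\delta\mu$ for some $\xi_0\in\R^n$ and $t_0\in\R$;
\item[(b)] $q\in C^2(\R;\ell^2)$, $q\ne0$ and $\A(q)\le(1+\delta)\A(q^0)$.
\end{itemize}
Then $q$ is a time shift of $q^\xi$ for some $\xi\in(\frac12\Z)^n$.
\item[(ii)] If $\xi\in(\frac12\Z)^n$ has $N_\xi$ noninteger coordinates, then, as $\mu\to0$,
\[
\A(q^\xi)-\A(q^0)=N_\xi\,\EPN\,(1+o(1)).
\]
\item[(iii)] For each $i=1,\dots,n$, the linearization of \eqref{e.KG} at $q^\xi$ has nonzero solutions $e^{\pm\lambda_it}y_\pm(t)$, with $y_\pm$ $T$-periodic and $\ell^2$ valued, where $\lambda_i^2$ is real and
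\[
\lambda_i^2=-\cos(2\pi\xi_i)\,\frac{4\pi^2\mu^{n-2}}{\|Q\|_{L^2}^2}\,\EPN\,(1+o(1)).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The range $a\le1$ contains all the couplings allowed by \eqref{e.hyp} when $n=2,3$, and all those of \cite{BPP10} when $n=1$. In this range $\EPN>0$. Hence $q^0$ is, up to translations in space and time, the unique nonzero antiperiodic $\ell^2$ solution of least action, and the other $2^n-1$ breathers are linearly unstable. For $n=1$, in the slow time $a\mu^2t/2$, their growth rate is asymptotic to a constant times $\mu^{-5/2}e^{-\pi^2/(2\mu)}$. This is the law predicted for the dNLS in \cite{LKC25}.
\end{remark}

\begin{remark}
For $n=1$ and $1<a<2$ the theorem applies outside a discrete set of couplings, but we do not determine the sign of $\Theta$ there. We do not claim that $q^0$ is stable, since (iii) concerns only the translational Floquet exponents. Nor do we count the breathers when $p\ne1$.
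\end{remark}

Section \ref{s.s} fixes the setting and lists the steps of the proofs. Sections \ref{s.R} and \ref{s.K} treat the range and the kernel equation, and Section \ref{s.end} concludes. The Appendices contain the asymptotics of the Fourier transform of $Q$ and of its convolution powers, and the positivity of $\Theta$.

\section{Settings and proof of Theorems \ref{t.1} and \ref{t.2}}\label{s.s}

Put $q(t)=(a\mu^2)^{1/(2p)}u(\tau)$, $\tau=\omega t$, and $\Delta_\mu:=\mu^{-2}\Delta$. Then \eqref{e.KG} becomes
\begin{equation}\label{e.u}
\E(u):=Du-f(u)=0,\qquad D:=\frac{\omega^2\partial_\tau^2+1}{a\mu^2}-\Delta_\mu,\qquad f(u):=\beta|u|^{2p}u .
\end{equation}
Let $\Pi$ be the projection on the harmonics $\cos\tau,\sin\tau$. On its range, $D=1-\Delta_\mu$.

Given $\xi$, we write $x_j:=\mu(j-\xi)$ and identify a function on $\R^n$ with the sequence of its values at the points $x_j$. We use the sequence spaces $Y_\infty,Y_2,Y_e$ with norms
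\[
\|v\|_\infty:=\sup_j|v_j|,\qquad
\|v\|_2:=\|v\|_\infty+\Big(\mu^n\sum_j|v_j|^2\Big)^{1/2},\qquad
\|v\|_e:=\sup_je^{|x_j|/2}|v_j| .
\]
For $*\in\{\infty,2,e\}$, $X_*$ is the space of continuous $u:\R\to Y_*$ with $u(\tau+\pi)=-u(\tau)$, normed by $\|u\|_*:=\sup_\tau\|u(\tau)\|_*$. We set $\inter{u,v}:=\mu^n\sum_j\overline{u_jv_j}$, the bar being always the mean over $\tau$. The parameter $\mu$ is assumed small. Constants do not depend on $\mu$ and $\xi$, and $o(1)$ refers to $\mu\to0$, uniformly in $\xi$.

\subsection{Lyapunov--Schmidt decomposition}
The reference solution and the approximate kernel of the linearization are given by
\[
\psi^\xi:=Q\cos\tau,\qquad Z_0:=Q\sin\tau,\qquad Z_i:=\partial_iQ\cos\tau\quad(1\le i\le n).
\]
Given an approximate solution $v$ close to $\psi^\xi$, we write $u=v+\phi$. The \emph{range equation}, in the unknowns $\phi$ and $c\in\R^{n+1}$, is
\begin{equation}\label{e.R}
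\E(v+\phi)=c\cdot Z:=\sum_{i=0}^nc_iZ_i,\qquad \inter{\phi,Z_i}=0\quad(0\le i\le n).
\end{equation}
The \emph{kernel equation}, in the unknown $\xi$, is $c=0$.

\subsection{Steps of the proofs}

\subsubsection*{Step 1: Range equation}
For every $\xi$, equation \eqref{e.R} has a locally unique solution, whose size is that of $D^{-1}\E(v)$ (Proposition \ref{p.R}).

\subsubsection*{Step 2: Kernel equation}
If $\xi\in(\frac12\Z)^n$, then $c=0$ by symmetry (Lemma \ref{l.sym}). With $v=\psi^\xi$ this gives Theorem \ref{t.1}. For $p=1$ we build a much better approximation $v=U^\xi$ (Proposition \ref{p.r}) and compute its action (Lemma \ref{l.S}). It follows that $c_i(\xi)$ is, to leading order, a multiple of $\Theta(a)\sin2\pi\xi_i$ (Proposition \ref{p.K}). The assertions on $\Theta$ are proved in Lemma \ref{l.inner} and Appendix \ref{a.Theta}.

\subsubsection*{Step 3: Conclusion}
In Section \ref{s.end} we show that every solution in Theorem \ref{t.2}(i) arises from the reduction. The Floquet exponents are then obtained from the derivative of $c$.

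\section{The range equation}\label{s.R}

\begin{lemma}\label{l.D}
On each $X_*$, and for $m=0,1,2$, one has $\|\partial_\tau^mD^{-1}\|\le C$ and $\|\partial_\tau^mD^{-1}(1-\Pi)\|\le C\mu^2$. Moreover, $v=(1-\Delta_\mu)^{-1}h$ satisfies $|v_j-v_{j'}|\le2\mu\|h\|_\infty$ when $|j-j'|=1$.
\end{lemma}

\begin{proof}
On the harmonic $l\ge3$ one has $a\mu^2D=1-l^2\omega^2-a\Delta$. On each $Y_*$, $\|a\Delta\|\le4nae^{\mu/2}$, and $4na<8$. A Neumann series therefore bounds $D^{-1}$ on this harmonic by $C\mu^2l^{-2}$. Summing over $l$ bounds $D^{-1}(1-\Pi)$. The derivatives of $u=D^{-1}(1-\Pi)h$ are then bounded through $\omega^2u''=-u+a\Delta u+a\mu^2(1-\Pi)h$.

The operator $(1-\Delta_\mu)^{-1}=\int_0^\infty e^{-t}e^{t\Delta_\mu}dt$ is the convolution with a probability, so its norm on $Y_\infty$ and $Y_2$ is at most $1$. The function $w=e^{-|x|/2}$ is the minimum of $e^{-\theta\cdot x/2}$ over unit vectors $\theta$. Hence $(1-\Delta_\mu)w\ge w/2$, and the norm on $Y_e$ is at most $2$. Finally, in each coordinate the kernel of $e^{s\Delta}$ is the law of the difference of two independent Poisson variables $N,N'$ of mean $s$. Its discrete derivative has $\ell^1$ norm at most $\Ex|1-N/s|\le s^{-1/2}$. Take $s=t/\mu^2$ and integrate in $t$.
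\end{proof}

\begin{lemma}\label{l.B}
The operator
\[
\B(\phi,c):=\Big(\phi-D^{-1}\big(f'(\psi^\xi)\phi+c\cdot Z\big),\ \big(\inter{\phi,Z_i}\big)_{i=0}^n\Big)
\]
is invertible on each $X_*\times\R^{n+1}$, and $\|\B^{-1}\|\le C$.
\end{lemma}

\begin{proof}
In operator norm, $f'(\psi^\xi)$ is a limit of multipliers supported on finitely many sites, and $D^{-1}$ is a limit of its truncations to finitely many harmonics. So $\B$ is a compact perturbation of the identity, and an a priori bound suffices.

Suppose that the bound fails in $X_\infty$. Along some sequence $\mu\to0$ we then have $\|\phi\|_\infty+|c|=1$ and $\B(\phi,c)=(h,d)\to0$. By Lemma \ref{l.D}, $(1-\Pi)(\phi-h)\to0$ and $\Pi(\phi-h)$ is uniformly Lipschitz in $x_j$. Along a subsequence, $c$ converges and $\phi$ converges locally uniformly to $v_+(x)\cos\tau+v_-(x)\sin\tau$, with $v_\pm$ bounded. The choice of $\beta$ and an integration by parts give
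\begin{equation}\label{e.proj}
\Pi\big(f'(\psi^\xi)\cos\tau\big)=(2p+1)Q^{2p}\cos\tau,\qquad
\Pi\big(f'(\psi^\xi)\sin\tau\big)=Q^{2p}\sin\tau .
\end{equation}
In the limit, therefore, $L_+v_+=\sum_{i\ge1}c_i\partial_iQ$ and $L_-v_-=c_0Q$ as distributions. Thus $(1-\Delta_c)v_\pm\in L^2$, and $v_\pm\in H^2$. Pairing with $\partial_iQ$ and $Q$ gives $c=0$. The conditions $v_+\perp\partial_iQ$ and $v_-\perp Q$ hold by dominated convergence, so $v_\pm=0$ by (Q2). Then $f'(\psi^\xi)\phi\to0$ uniformly, whence $\|\phi\|_\infty\to0$. This is a contradiction.

For the other two norms, choose $R$ so that $D^{-1}\mathbf 1_{|x|>R}f'(\psi^\xi)$ has norm at most $\frac12$. Then $\|\phi\|_*\le\|h\|_*+\frac12\|\phi\|_*+C_R(\|\phi\|_\infty+|c|)$, and the bound follows from the one just proved.
\end{proof}

\begin{proposition}\label{p.R}
There is $\delta_0>0$ with the following property. Let $v\in X_*$ be $C^2$ in $\tau$, with $\|v-\psi^\xi\|_\infty\le\delta_0$ and $\|D^{-1}\E(v)\|_*\le\delta_0^2$. Then \eqref{e.R} has exactly one solution $(\phi,c)\in X_\infty\times\R^{n+1}$ with $\|\phi\|_\infty\le\delta_0$, and
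\[
\|\phi\|_*+|c|\le C\|D^{-1}\E(v)\|_* .
\]
\end{proposition}

\begin{proof}
Equation \eqref{e.R} is equivalent to
\[
\B(\phi,c)=\Big(-D^{-1}\E(v)+D^{-1}\big[f(v+\phi)-f(v)-f'(\psi^\xi)\phi\big],\,0\Big).
\]
Since $f'$ is uniformly continuous on bounded sets, the pointwise Lipschitz constant of the square bracket on $|\phi|\le\delta_0$ tends to zero with $\delta_0$. For small $\delta_0$, Lemma \ref{l.B} thus gives a contraction of the ball of radius $\delta_0$, both in $X_*$ and in $X_\infty$.
\end{proof}

\section{The kernel equation}\label{s.K}

\begin{lemma}\label{l.sym}
If $v$ in Proposition \ref{p.R} is even in $\tau$, then so is $\phi$, and $c_0=0$. If $\xi_i\in\frac12\Z$ and $v$ is invariant under $j_i\mapsto2\xi_i-j_i$, then so is $\phi$, and $c_i=0$.
\end{lemma}

\begin{proof}
Each symmetry changes the sign of the corresponding $Z_i$ and fixes the others. The claim follows from uniqueness.
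\end{proof}

In the rest of this section $p=1$ and $n\le3$.

\subsection{The ground state in Fourier space}
We write $v(x)=\int e^{\im k\cdot x}\hat v(k)dk$, so that products become convolutions and $\hQ^{*3}=\inter k^2\hQ$, where $\inter k:=(1+|k|^2)^{1/2}$. Let $\ee:=(1,0,\dots,0)$. The next two lemmas are proved in Appendices \ref{a.Q} and \ref{a.conv}.

\begin{lemma}\label{l.Q}
$\hQ$ is positive, and $\hQ(k)\sim\sqrt2\,\big(\frac\rho{2\pi|k|}\big)^{\frac{n-1}2}e^{-\rho|k|}$ as $|k|\to\infty$.
\end{lemma}

Let $\Ex^m_k$ be the expectation for the probability on $\{k_1+\dots+k_m=k\}$ with density $\prod_i\hQ(k_i)/\hQ^{*m}(k)$. We abbreviate $\Ex_k:=\Ex_k^3$ and put $J:=\sum_i|k_i|-|k|\ge0$.

\begin{lemma}\label{l.conv}
Let $m\ge2$. As $|k|\to\infty$ one has $\hQ^{*m}(k)\sim\frac{(\sqrt2|k|)^{m-1}}{(m-1)!}\hQ(k)$. If also $k/|k|\to\ee$, then $(k_i/|k|)_i$ converges in law to $(t_i\ee)_i$, where $t$ is uniform on the simplex $\{t_i>0,\ \sum t_i=1\}$. Moreover $\sup_k\Ex^m_ke^{\rho J/2}<\infty$.
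\end{lemma}

\subsection{The Volterra equation}
Put $e_l:=\cos l\tau$. The series $h=\sum_{l\ge0}h_le_l$ form a Banach algebra under the norm $|h|:=\sum|h_l|$. Let $\W$ be the subspace in which only odd $l$ occur. We shall twice meet an equation of the form
\[
e_1+\varphi=\beta M\,\Ex\prod_{i=1}^3(e_1+\varphi^i),
\]
where $M$ is an operator on $\W$ and the $\varphi^i$ are the values of $\varphi$ at three exchangeable random points. Since $\beta\Pi e_1^3=e_1$, it reads
\begin{equation}\label{e.split}
\varphi-\T\varphi=\beta(M-\Pi)e_1^3+3\beta(M-\Pi)(e_1^2\,\Ex\varphi^1)
+\beta M\,\Ex\big[3e_1\varphi^1\varphi^2+\varphi^1\varphi^2\varphi^3\big],
\end{equation}
where $\T\varphi:=3\beta\Pi(e_1^2\,\Ex\varphi^1)$. Note that
\begin{equation}\label{e.T}
\beta\Pi(e_1^2h)=(h_1+\tfrac13h_3)e_1,\qquad 3\,\Ex\,t_1^{3/2}=\tfrac{24}{35}<\tfrac34,
\end{equation}
where $t$ is uniform on the simplex with $m=3$.

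\begin{lemma}\label{l.inner}
For $0<a<2$, problem \eqref{e.inner} has a unique continuous solution $g:[0,K]\to\W$. It depends analytically on $a$, and so does $\Theta$.
\end{lemma}

\begin{proof}
For $\varphi=g-e_1$ the equation is \eqref{e.split}, with $\varphi^i=\varphi(\kappa t_i)$ and $M=M_0(\kappa):=\kappa^2D_0(\kappa)^{-1}$. Since $a<2$ and $K<2\pi$, we have $\|M_0(\kappa)-\Pi\|\le C\kappa^2$. Use the norm $\sup|\varphi|/w_0$, where $w_0(\kappa):=\kappa^{3/2}e^{\Lambda\kappa}$. By \eqref{e.T}, $\|\T\|\le\frac{24}{35}$. On the right of \eqref{e.split}, the first term has norm at most $C\Lambda^{-1/2}$. The second is linear, with norm at most $C\sup_\kappa\kappa^2\Ex e^{-\Lambda\kappa t_2}\le C/\Lambda$. The third has Lipschitz constant at most $C\eta$ on the ball of radius $\eta\le1$. For small $\eta$ and all large $\Lambda$ we obtain a contraction of this ball with constant $\frac34$. Its fixed point has norm at most $C\Lambda^{-1/2}$.

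The balls increase with $\Lambda$, so the fixed point does not depend on $\Lambda$. Taking $\Lambda=1/\kappa$ gives $\varphi(\kappa)=O(\kappa^2)$. Conversely, any solution which is $O(\kappa^2)$ lies in the ball for large $\Lambda$, which proves uniqueness. The estimates are uniform for complex $a$ near a point of $(0,2)$, and the iterates are holomorphic in $a$.
\end{proof}

\subsection{A band limited approximate solution}
Let $D$ act on functions of $(x,\tau)$, with $\Delta_\mu$ the difference Laplacian of step $\mu$. Its symbol is
\[
D(k)=\frac{\omega^2\partial_\tau^2+1}{a\mu^2}+\frac4{\mu^2}\sum_{i=1}^n\sin^2\frac{\mu k^{(i)}}2,\qquad k=(k^{(1)},\dots,k^{(n)}).
\]
Let $\chi$ be the indicator function of $|k|\le K/\mu$. We solve $D(k)\widehat U=\beta\chi\,\widehat U^{*3}$ in the form $\widehat U=\hQ\,r$. The equation for $r$ is
\begin{equation}\label{e.r}
r(k)=\beta M_\mu(k)\,\Ex_k\big[r(k_1)r(k_2)r(k_3)\big],\qquad M_\mu(k):=\chi(k)\inter k^2D(k)^{-1}.
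\end{equation}

\begin{proposition}\label{p.r}
Equation \eqref{e.r} has a solution $r=r_\mu:\R^n\to\W$, invariant under permutations and sign changes of the coordinates, such that $|r|\le C$ and $|r(k)-e_1|\le C(\mu\inter k)^{3/2}$. If $\mu\to0$ and $\mu k\to\kappa\ee$ with $0<\kappa<K$, then $r_\mu(k)\to g(\kappa)$.
\end{proposition}

\begin{proof}
For $\varphi=r-e_1$ the equation is \eqref{e.split}, with $M=M_\mu$ and $\varphi^i=\varphi(k_i)$. Put $z:=\mu\inter k$ and $w(k):=z^{3/2}e^{\Lambda\mu|k|}$. We work with Borel functions having the stated invariance, and with the norm $\|\varphi\|_w:=\sup|\varphi|/w$. Below, $\mu$ is small depending on $\Lambda$, and the constants do not depend on $\Lambda$. From $|k_1|=|k|+J-|k_2|-|k_3|$ and $\inter{k_1}\le\inter k(1+J)$ we get
\begin{equation}\label{e.w}
\frac{w(k_1)}{w(k)}\le\Big(\frac{\inter{k_1}}{\inter k}\Big)^{3/2}e^{\Lambda\mu(J-|k_2|)}\le(1+J)^{3/2}e^{\Lambda\mu(J-|k_2|)} .
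\end{equation}

\emph{The linear part.} We claim that $\|(1-\T)^{-1}\|\le C$. Let $\T_0\varphi(k):=3\Ex_k\varphi(k_1)$ on scalar functions. It is bounded, by \eqref{e.w} and Lemma \ref{l.conv}. By \eqref{e.T} it is enough to invert $1-\T_0$. The same lemma gives convergence in law and uniform integrability in \eqref{e.w}. So, by \eqref{e.T}, there is $R$ such that $\mathbf 1_{|k|>R}\T_0$ has norm at most $\frac34$ whenever $\Lambda\mu$ is small.

Now consider $\T_0$ on the even functions of $L^2(\hQ^2dk)$. There it is conjugate to the compact operator $3(1-\Delta_c)^{-1}Q^2$. Hence $1-\T_0$ is invertible on this space, by (Q2). After enlarging $R$, $\mathbf 1_{|k|>R}\T_0$ has norm at most $\frac34$ on this space too. Given $h$, solve $\varphi-\T_0\varphi=h$ there. For $|k|\le R$,
\[
|\T_0\varphi(k)|\le C\|\hQ\varphi\|_{L^2}\le C\|\hQ h\|_{L^2}\le C\mu^{3/2}\|h\|_w\le Cw(k)\|h\|_w .
\]
Thus $(1-\mathbf 1_{|k|>R}\T_0)\varphi$ has $w$-norm at most $C\|h\|_w$. The Neumann series converges in both spaces, and this proves the claim.

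\emph{The right side of \eqref{e.split}.} On the support of $\chi$, the symbol of $-\Delta_\mu$ is at least $|k|^2/C$ and differs from $|k|^2$ by $O(\mu^2|k|^4)$. On the harmonics $l\ge3$, $D(k)^{-1}=O(\mu^2l^{-2})$. Hence $\|M_\mu(k)-\Pi\|\le C\min(1,z^2)$ for all $k$, and the first term has norm at most $C\Lambda^{-1/2}$. By \eqref{e.w} and the Cauchy--Schwarz inequality, the second has operator norm at most
\[
C\sup_k\ \min(1,z^2)\big(\Ex_ke^{-2\Lambda\mu|k_2|}\big)^{1/2}.
\]
Where $z\le\Lambda^{-1/2}$ this is at most $C/\Lambda$. Elsewhere $|k|\to\infty$ as $\mu\to0$, and $2\Lambda\mu|k|\ge\sqrt\Lambda$. The expectation is then at most $\Ex e^{-\sqrt\Lambda t_2}+o(1)\le3\Lambda^{-1/2}$. So the second term has norm at most $C\Lambda^{-1/4}$. On the support of $\chi$ we have $z\le K+1$, so that
\[
\Ex_k\big[w(k_1)w(k_2)+w(k_1)w(k_2)w(k_3)\big]\le Cw(k)\,\Ex_k\big[(1+J)^{9/2}e^{\Lambda\mu J}\big]\le Cw(k).
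\]
The third term therefore has Lipschitz constant at most $C\eta$ on the ball of radius $\eta\le1$.

Fix $\eta$ small and then $\Lambda$ large, both admissible in the proof of Lemma \ref{l.inner} too. The contraction principle gives a solution with $\|\varphi\|_w\le\eta$. By \eqref{e.r}, $r=0$ for $|k|>K/\mu$, and the two bounds follow.

\emph{The limit.} Let $d$ be the supremum of $\limsup|r_\mu(k)-g(\kappa)|/w_0(\kappa)$ over all $\kappa\in(0,K)$ and all sequences with $\mu\to0$ and $\mu k\to\kappa\ee$. Then $d\le2\eta$. Along such a sequence, $M_\mu(k)\to M_0(\kappa)$ in norm. By Lemma \ref{l.conv} and Skorokhod's representation theorem, we may assume that $\mu k_i\to\kappa t_i\ee$ almost surely. Then
\[
\limsup|r_\mu(k_i)-e_1|\le\eta\,w_0(\kappa t_i),\qquad
\limsup|r_\mu(k_i)-g(\kappa t_i)|\le d\,w_0(\kappa t_i).
\]
Subtract the two versions of \eqref{e.split}. Since $r_\mu$ is uniformly bounded, Fatou's lemma lets us take the $\limsup$ inside the expectation. The Lipschitz estimates of Lemma \ref{l.inner} use only pointwise bounds of the above form, and they give $d\le\frac34d$. Hence $d=0$.
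\end{proof}

Let $U^\xi_j(\tau):=U(x_j,\tau)$. It is real, even and $C^2$ in $\tau$, and smooth in $\xi$. Uniformly in $\tau$, we have $U-Q\cos\tau=O(\mu^{3/2})$ in every $H^s(\R^n)$. The Fourier transform of $DU-\beta U^3$ is bounded by $C(1-\chi)\inter k^2\hQ$. Sobolev's inequality on unit cubes shows that sampling is bounded from $H^2(\R^n)$ to $Y_2$. Lemma \ref{l.Q} and $K>4\pi/3$ therefore give, for $|\alpha|\le2$,
\begin{equation}\label{e.U}
\|\partial_\xi^\alpha(U^\xi-\psi^\xi)\|_2\le C\mu^{|\alpha|+3/2},\qquad
\|\partial_\xi^\alpha\E(U^\xi)\|_2\le C\epsilon,\qquad\epsilon:=e^{-4\pi\rho/(3\mu)} .
\end{equation}

\subsection{The Peierls--Nabarro potential}
From now on $\Theta(a)\neq0$. The map $\E$ is the gradient of $S(u):=\frac12\inter{Du,u}-\frac\beta4\inter{u^3,u}$, and $\A(q)=a^2\mu^{4-n}S(u)$. Put
\begin{equation}\label{e.b}
b:=4\pi\beta\,\Theta(a)\,\rho^{\frac{n-1}2}\mu^{\frac{n-7}2}e^{-2\pi\rho/\mu}.
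\end{equation}
Then $\EPN=2a^2\mu^{4-n}b$ and $\epsilon^2=o(b)$.

\begin{lemma}\label{l.S}
There is $S_\mu$, independent of $\xi$, such that $S(U^\xi)=S_\mu-b\sum_{i=1}^n\cos2\pi\xi_i+o(b)$ in $C^2(\R^n)$.
\end{lemma}

\begin{proof}
Let $F(x)$ be the mean over $\tau$ of $\frac12U\,DU-\frac\beta4U^4$. It is integrable with all its derivatives, and $\widehat F$ is supported in $|k|\le6\pi/\mu$. By Poisson summation,
\[
S(U^\xi)=(2\pi)^n\sum_{m\in\Z^n,\ |m|\le3}\widehat F(2\pi m/\mu)\,e^{-2\pi\im m\cdot\xi},
\]
where
\[
\widehat F(k)=\tfrac12\hQ^{*2}(k)\,\Ex^2_k\,\overline{r(k_1)D(k_2)r(k_2)}
-\tfrac\beta4\hQ^{*4}(k)\,\Ex^4_k\,\overline{r(k_1)r(k_2)r(k_3)r(k_4)} .
\]
By \eqref{e.r}, $\mu^2D(k)r(k)$ is bounded, and it tends to $D_0(\kappa)g(\kappa)$ when $\mu k\to\kappa\ee$ with $0<\kappa<K$. The terms with $|m|\ge\sqrt2$ are thus $O(\mu^{-3}e^{-2\sqrt2\pi\rho/\mu})=o(b)$. The $2n$ coefficients with $|m|=1$ are equal by symmetry. Let $P:=2\pi\ee/\mu$ and extend $g$ by zero beyond $K$. Lemma \ref{l.conv} and Proposition \ref{p.r} give
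\[
\frac{\mu^3\widehat F(P)}{\sqrt2\,\hQ(P)}\longrightarrow
\frac12\int_0^{2\pi}\overline{g(2\pi-\kappa)D_0(\kappa)g(\kappa)}\,d\kappa-\frac\beta2\,\overline{g^{*4}(2\pi)} .
\]
Put $I:=\int_0^\pi\overline{g(2\pi-\kappa)g^{*3}(\kappa)}\,d\kappa$. The operator $D_0(\kappa)=D_0(2\pi-\kappa)$ is symmetric, so the first term equals $2\beta I$ by \eqref{e.inner}. Among four nonnegative numbers with sum $2\pi$, at most one exceeds $\pi$, so $\overline{g^{*4}(2\pi)}=\Theta+4I$. The limit is therefore $-\beta\Theta/2$. Since $\hQ(P)\sim\sqrt2(2\pi)^{1-n}(\rho\mu)^{(n-1)/2}e^{-2\pi\rho/\mu}$, we obtain $2(2\pi)^n\widehat F(P)\sim-b$.
\end{proof}

\begin{proposition}\label{p.K}
Let $(\phi(\xi),c(\xi))$ solve \eqref{e.R} with $v=U^\xi$, and let $\zeta:=\frac12\|\partial_1Q\|^2_{L^2}$. Then $c_0=0$ and
\begin{equation}\label{e.c}
c_i(\xi)=-\frac{2\pi b}{\zeta\mu}\big(\sin2\pi\xi_i+o(1)\big)\quad\text{in }C^1(\R^n),\qquad1\le i\le n .
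\end{equation}
The zeros of $c$ are exactly the points of $(\frac12\Z)^n$.
\end{proposition}

\begin{proof}
By Proposition \ref{p.R} and \eqref{e.U}, $\|\phi\|_2+|c|\le C\epsilon$. By Lemma \ref{l.sym}, $c_0=0$. After applying $D^{-1}$, the linearization of \eqref{e.R} in $(\phi,c)$ is $\B+o(1)$. So $(\phi,c)$ is smooth in $\xi$. Writing $\partial$ for $\partial_{\xi_i}$, we have
\begin{gather*}
\big(D-f'(U^\xi+\phi)\big)\partial\phi-\partial c\cdot Z
=-\partial\,\E(U^\xi)+\big(f'(U^\xi+\phi)-f'(U^\xi)\big)\partial U^\xi+c\cdot\partial Z,\\
\inter{\partial\phi,Z_m}=-\inter{\phi,\partial Z_m}.
\end{gather*}
Hence $\|\partial\phi\|_2+|\partial c|\le C\epsilon$. Now pair \eqref{e.R} with $\partial U^\xi$. Since $D-f'(U^\xi)$ is symmetric,
\[
\sum_{m=1}^nc_m\inter{Z_m,\partial U^\xi}
=\partial S(U^\xi)+\inter{\phi,\partial\,\E(U^\xi)}-\beta\inter{3U^\xi\phi^2+\phi^3,\partial U^\xi}.
\]
The last two terms are $O(\epsilon^2)=o(b)$ in $C^1$. By \eqref{e.U}, $\inter{Z_m,\partial_{\xi_i}U^\xi}=-\mu(\zeta\delta_{im}+o(1))$ in $C^1$. Lemma \ref{l.S} now gives \eqref{e.c}.

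By \eqref{e.c}, every zero of $c$ is within $o(1)$ of $(\frac12\Z)^n$, and $c$ is injective on a ball of fixed radius around each point of this set. By Lemma \ref{l.sym}, these points are zeros.
\end{proof}

\section{End of the proof}\label{s.end}

\subsection{Proof of Theorem \ref{t.1}}
By the choice of $\beta$,
\[
\E(\psi^\xi)=(\Delta_c-\Delta_\mu)Q\,\cos\tau-(1-\Pi)f(\psi^\xi).
\]
By Taylor's formula, (Q1) and Lemma \ref{l.D}, $D^{-1}\E(\psi^\xi)$ and its first two $\tau$ derivatives are $O(\mu^2)$ in $X_e$. For $\xi\in(\frac12\Z)^n$, Proposition \ref{p.R} and Lemma \ref{l.sym} give a symmetric solution $u^\xi=\psi^\xi+\phi$ of \eqref{e.u} with $\|\phi\|_e\le C\mu^2$. The derivatives of $\phi=D^{-1}(f(u^\xi)-f(\psi^\xi)-\E(\psi^\xi))$ obey the same bound. This proves \eqref{e.est}.

If $u$ is any solution with the same symmetries, then $u-\psi^\xi$ is orthogonal to all the $Z_i$. So uniqueness follows from Proposition \ref{p.R}.

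The coefficient of $\cos3\tau$ in $f(u^\xi)$ is $\frac p{p+2}Q^{2p+1}+O(\mu^2)$. On this harmonic $D$ has norm at most $C\mu^{-2}$ in $\ell^\infty$. Hence the third harmonic of $u^\xi$ has sup norm at least $\mu^2/C$, while that of $\psi^\xi$ vanishes. \qed

\subsection{Proof of Theorem \ref{t.2}(i) and (ii)}
Let $u(\xi):=U^\xi+\phi(\xi)$, as in Proposition \ref{p.K}. For $\xi\in(\frac12\Z)^n$ we have $u(\xi)=u^\xi$, by the uniqueness in Theorem \ref{t.1}. By \eqref{e.R} and \eqref{e.U}, $\|D\phi\|_2\le C\epsilon$, and therefore $S(u(\xi))=S(U^\xi)+O(\epsilon^2)$. Lemma \ref{l.S} gives (ii).

Assume (a). After a time shift, $\|u-\psi^{\xi_0}\|_\infty\le C\delta$. For $(\theta,y)\in\R\times\R^n$ put $\xi=\xi_0+y/\mu$. In $X_\infty$,
\[
u(\cdot-\theta)-U^\xi=\theta Z_0+\sum_{i=1}^ny_iZ_i+O(\delta+\theta^2+|y|^2)+o(1).
\]
The Gram matrix of the $Z_i$ tends to a positive diagonal matrix. For $\delta$ and then $\mu$ small, Brouwer's theorem gives $(\theta,y)=O(\delta)$ for which the left side is orthogonal to every $Z_i$. The left side then solves \eqref{e.R} with $c=0$, and its sup norm is at most $\delta_0$. By uniqueness, $u(\cdot-\theta)=u(\xi)$ and $c(\xi)=0$. By Proposition \ref{p.K}, $\xi\in(\frac12\Z)^n$.

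We reduce (b) to (a). For $\ell^2$ solutions $S(u)=\frac\beta4\inter{u^3,u}$, and $\inter{(u^0)^3,u^0}\to\frac38\int Q^4$. Take a sequence of nonzero solutions with $\mu\to0$ and $\limsup\inter{u^3,u}\le\frac38\int Q^4$. It is enough to show that, along a subsequence, $u$ is uniformly $o(1)$-close to a time shift of some $\psi^\xi$.

Let $m:=\|u\|_\infty$. From $u=\beta D^{-1}u^3$ we get $m\ge1/C$. Every Fourier coefficient of $u_j^3$ is bounded by $2h_j$, where $h_j:=\overline{|u_j|^3}\le m\,(\overline{u_j^4})^{1/2}\le Cm\mu^{-n/2}$. The proof of Lemma \ref{l.D} then gives $\|(1-\Pi)u\|_\infty\le C\mu^{2-n/2}m=o(m)$. Since $n\le3$, the symbol of $(1-\Delta_\mu)^{-1}$ is bounded in $L^{8/5}([-\pi/\mu,\pi/\mu]^n)$. By the H\"older and Hausdorff--Young inequalities,
\[
\|\Pi u\|_\infty\le C\Big(\mu^n\sum_jh_j^{8/5}\Big)^{5/8}\le C\big(m^{4/5}\inter{u^3,u}\big)^{5/8}\le Cm^{1/2}.
\]
Hence $m\le C$. By Lemma \ref{l.D}, $(1-\Pi)u\to0$ and $\Pi u$ is uniformly Lipschitz in $x=\mu j$.

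Translate so that the maximum of $|u|$ is attained at $j=0$. A subsequence converges locally uniformly to $\mathrm{Re}(v(x)e^{\im\tau})$, where $v\ne0$ is bounded, $-\Delta_cv+v=|v|^2v$ and $\int|v|^4\le\int Q^4$. Then $v\in H^2$ and $\|v\|_{H^1}^2=\int|v|^4$. By (Q3), $v=e^{\im\theta}Q(\cdot-y)$. In particular no part of $\inter{u^3,u}$ escapes to infinity. Together with the Lipschitz bound, this makes the convergence uniform. \qed

\subsection{Proof of Theorem \ref{t.2}(iii)}
Fix $\xi\in(\frac12\Z)^n$ and $i\ge1$, and let $\L:=D-f'(u^\xi)$. With $\lambda=a\mu^2\nu$, the function $e^{\lambda t}y(\omega t)$ solves the linearized equation if and only if $(\L+2\omega\nu\partial_\tau+a\mu^2\nu^2)y=0$. In the complexification of $X_2\times\R^{n+1}$ consider
\begin{equation}\label{e.Fl}
(\L+2\omega\nu\partial_\tau+a\mu^2\nu^2)y=c'\cdot Z,\qquad\inter{y-Z_i,Z_m}=0\quad(0\le m\le n).
\end{equation}
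After applying $D^{-1}$, the operator here is $\B+O(\nu)+o(1)$, by Lemma \ref{l.D}. So on a fixed disc $|\nu|<\nu_0$ there is a unique solution. It is $C^2$ in $\tau$, holomorphic in $\nu$, and uniformly bounded together with $\partial_\tau y$. The $i$-th reflection shows that $c'\cdot Z=\gamma(\nu)Z_i$. Time reversal shows that $\gamma$ is even, and $\gamma$ is real for real $\nu$. Write $\gamma=\gamma_0+\gamma_2\nu^2+O(\nu^4)$ and $y=y_0+\nu y_1+\nu^2y_2+\cdots$.

The function $\partial_{\xi_i}u(\xi)=-\mu(Z_i+o(1))$ is odd under the $i$-th reflection. Since $c(\xi)=0$, it satisfies $\L\,\partial_{\xi_i}u=(\partial_{\xi_i}c_i)Z_i$. Hence $y_0$ is a multiple of it, $y_0=Z_i+o(1)$, and by \eqref{e.c}
\[
\gamma_0=\frac{4\pi^2b}{\zeta\mu^2}\cos(2\pi\xi_i)\,(1+o(1)).
\]
Next, $\L y_1=-2\omega\partial_\tau y_0$. Let $x^{(i)}$ be the $i$-th coordinate of $x$, so that $L_-(x^{(i)}Q)=-2\partial_iQ$. By \eqref{e.proj} and Lemma \ref{l.D}, $D^{-1}\L(y_1+x^{(i)}Q\sin\tau)=o(1)$. Both summands are orthogonal to all the $Z_m$, so Lemma \ref{l.B} gives $y_1=-x^{(i)}Q\sin\tau+o(1)$ in $X_2$. Finally, pair the terms of order $\nu^2$ in \eqref{e.Fl} with $y_0$. Since $\inter{\L y_2,y_0}=\gamma_0\inter{y_2,Z_i}=0$,
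\[
\gamma_2\inter{Z_i,y_0}=-2\inter{y_1,\partial_\tau Z_i}+o(1)=-\int x^{(i)}Q\,\partial_iQ+o(1)=\tfrac12\|Q\|_{L^2}^2+o(1).
\]
Thus $\gamma_2\to\|Q\|^2_{L^2}/(2\zeta)$, while $\gamma_0\to0$. As a function of $\nu^2$, $\gamma$ therefore has a real zero
\[
\nu^2=-\frac{\gamma_0}{\gamma_2}(1+o(1))=-\frac{8\pi^2b\cos(2\pi\xi_i)}{\mu^2\|Q\|^2_{L^2}}(1+o(1)).
\]
Multiplying by $a^2\mu^4$ gives (iii). \qed

\appendix

\section{The Fourier transform of the ground state: proof of Lemma \ref{l.Q}}\label{a.Q}

\subsection{Monotonicity}
We use rearrangement in Fourier space, as in \cite{LS21}. Let $\hat v$ be the symmetric decreasing rearrangement of $|\hQ|$. Then $\|v\|_{L^2}=\|Q\|_{L^2}$ and $\|\nabla v\|_{L^2}\le\|\nabla Q\|_{L^2}$. By \cite{BLL74}, the integral $|\hQ|^{*4}(0)$ does not decrease under rearrangement, so $\|v\|_{L^4}\ge\|Q\|_{L^4}$. Since $v(0)=\max|v|$, (Q3) gives $v=Q$. Thus $\hQ$ is nonnegative and radially nonincreasing. The same holds for the even Schwartz function
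\[
G(s):=\int_{\R^{n-1}}\hQ(s,k')\,dk' .
\]
We write $Q(x)=\int e^{\im sx}G(s)ds$, $x\in\R$, for the radial profile. Since $\Delta_cQ(0)<0$, we have $Q(0)>1$.

\subsection{The singularity on the imaginary axis}
Near $0$, $\Upsilon(y)=Q(\im y)$ solves \eqref{e.rho}. From $(y^{n-1}\Upsilon')'=y^{n-1}(\Upsilon^3-\Upsilon)$ we get $\Upsilon'\ge y/C$. So $\Upsilon\to\infty$ at the end of its maximal interval $[0,\rho)$. The function $H:=\frac12\Upsilon'^2-\frac14\Upsilon^4+\frac12\Upsilon^2$ satisfies $H'=-(n-1)\Upsilon'^2/y\le0$. This gives first $\Upsilon'\le C\Upsilon^2$, and then $|H|\le C+C\int\Upsilon^2d\Upsilon\le C\Upsilon^3$. Hence $(1/\Upsilon)'=-1/\sqrt2+O(1/\Upsilon)$. It follows that $\rho<\infty$ and
\begin{equation}\label{e.pole}
\Upsilon(\rho-s)=\sqrt2\,s^{-1}+O(1),\qquad\Upsilon'(\rho-s)=\sqrt2\,s^{-2}+O(s^{-1}).
\end{equation}
If the Fourier transform of a positive measure is analytic at $0$, the Fourier integral converges in a horizontal strip which reaches the first singularities on the imaginary axis \cite[Ch.~7]{Luk70}. So $Q(z)=\int e^{\im sz}G(s)ds$ is holomorphic for $|\mathrm{Im}\,z|<\rho$. There it solves $Q''+\frac{n-1}zQ'=Q-Q^3$, and $|Q(x+\im y)|\le\Upsilon(y)$.

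For $\mathrm{Re}\,\eta>0$, $|\eta|\le2$ and small $s>0$, the function $F(\eta):=sQ(\im\rho-\im s\eta)$ solves $F''=F^3+O(s)(|F|+|F'|)$. By \eqref{e.pole}, its Cauchy data at $\eta=1$ are within $O(s)$ of those of $\sqrt2/\eta$, which solves $F''=F^3$. Gronwall's lemma along the unit circle gives $F=\sqrt2/\eta+O(s)$ there. Hence, for some $d>0$,
\begin{equation}\label{e.loc}
Q(z)-\frac{\sqrt2}{\rho+\im z}\quad\text{is bounded on}\quad\{|z-\im\rho|\le2d,\ \mathrm{Im}\,z<\rho\}.
\end{equation}

\subsection{Absence of other singularities}
Integrating by parts, $zQ(z)=-2\int_0^\infty\sin(sz)G'(s)ds$. For $z=x+\im y$ with $0\le y<\rho$ we have $|\sin sz|\le\sinh(sy)+1$. Since $G'\le0$, this yields
\[
|zQ(z)|\le y\Upsilon(y)+2G(0).
\]
Let $|x|\ge d$ and $h(s):=Q(x+\im(\rho-s))$. Here $y/|z|\le\rho/\sqrt{\rho^2+d^2}<1$. By \eqref{e.pole} there is $\theta\in(0,1)$ such that $|h(s)|^2\le\theta(\theta+1)s^{-2}$ for small $s$, uniformly in $x$. Moreover
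\begin{equation}\label{e.h}
|h''|\le(|h|^2+1)|h|+C|h'| .
\end{equation}
For any fixed $s_0>0$, Gronwall's lemma on $[s_0,\rho]$ gives $|h|+|h'|\le Ce^{-|x|}$ there. Let $\theta<\alpha<1$. If $s_0$ is small, $w=s^{-\alpha}$ satisfies $w''\ge(|h|^2+1)w+C|w'|$ on $(0,s_0]$. Comparison, starting from $s_0$, gives $|h|\le Ce^{-|x|}s^{-\alpha}$. Now $|h|^2=o(s^{-2})$, so the argument can be repeated with $\alpha=\frac14$. The coefficients in \eqref{e.h} are then integrable, and Gronwall's lemma gives $|h|\le Ce^{-|x|}$ on all of $(0,\rho]$.

\subsection{Conclusion}
By this bound and \eqref{e.loc}, $Q(z)-\sqrt2/(\rho+\im z)$ stays bounded in $L^2(dx)$ as $y\uparrow\rho$. It is the Fourier integral of $e^{sy}\big(G(s)-\sqrt2e^{-\rho s}\mathbf 1_{s>0}\big)$. By Plancherel's theorem and Fatou's lemma, $e^{\rho s}G(s)-\sqrt2\in L^2(0,\infty)$. The averages of $e^{\rho s}G$ over intervals of any fixed length thus tend to $\sqrt2$. Since $G$ is monotone, $G(s)\sim\sqrt2e^{-\rho s}$.

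This settles $n=1$. The quantity $2\pi\int_s^\infty t\,\hQ(t\ee)dt$ equals $G(s)$ if $n=3$, and $\int_\R G(\sqrt{s^2+t^2})dt$ if $n=2$. In both cases it is asymptotic to $\sqrt2(2\pi s/\rho)^{(3-n)/2}e^{-\rho s}$. Take its increments over intervals of a fixed length, use the monotonicity of $\hQ$, and let the length tend to zero. This gives $2\pi s\,\hQ(s\ee)\sim\rho\sqrt2(2\pi s/\rho)^{(3-n)/2}e^{-\rho s}$, which is the claim. Positivity follows from monotonicity. \qed

\section{Convolution powers: proof of Lemma \ref{l.conv}}\label{a.conv}

Let $h$ be any positive continuous radial function with $h(k)\sim A(\sigma/(2\pi|k|))^{(n-1)/2}e^{-\sigma|k|}$, where $A,\sigma>0$. Write $k=(s,k')$ and $\tilde h(k):=e^{\sigma s}h(k)$. Since $|k|-|s|\ge\frac13\min(|k'|^2/|s|,|k'|)$,
\begin{equation}\label{e.ht}
\tilde h(s,k')\le C\inter s^{-\frac{n-1}2},\qquad\int\tilde h(s,k')dk'\le Ce^{\sigma(s-|s|)} .
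\end{equation}
By rotation invariance we may take $k=R\ee$ with $R\to\infty$. On $\{\sum k_i=k\}$ consider the measure
\[
R^{1-m}h(k)^{-1}\prod_{i=1}^mh(k_i)\,dk_1\cdots dk_{m-1},
\]
which is unchanged if $h$ is replaced by $\tilde h$. Substitute $k_i=(Rt_i,\sqrt R\,z_i)$, so that $\sum t_i=1$ and $\sum z_i=0$.

Some $t_i$ is at least $1/m$. Apply the first bound of \eqref{e.ht} to that factor and the second to the others. The marginal density of $t$ is then at most $C\prod_ie^{\sigma R(t_i-|t_i|)}$. So, for large $R$, the mass outside a large compact subset of the open simplex is as small as we please. On such a subset, the density in $(t,z)$ is dominated by $C\exp(-\sum_i\min(|z_i|^2,|z_i|)/C)$, and it converges to
\[
A^{m-1}\Big(\frac{2\pi}\sigma\Big)^{\frac{n-1}2}\prod_{i=1}^m\Big(\frac\sigma{2\pi t_i}\Big)^{\frac{n-1}2}e^{-\sigma|z_i|^2/(2t_i)} .
\]
The integral of this over $z$ is a convolution of Gaussians and equals $A^{m-1}$, for every $t$. The simplex has volume $1/(m-1)!$. Taking $h=\hQ$ proves the first two assertions. For the last, take $h=e^{\rho|k|/2}\hQ$. Then $\Ex^m_ke^{\rho J/2}=e^{-\rho|k|/2}h^{*m}(k)/\hQ^{*m}(k)$ is continuous and has a finite limit at infinity. \qed

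\section{Positivity of the Stokes constant}\label{a.Theta}

Let $a\le1$ and $s(\kappa):=4a\sin^2(\kappa/2)\in[0,4]$. The identity
\[
\sin^2(x+y)-\sin^2x-\sin^2y=2\sin x\sin y\cos(x+y)
\]
shows that $s$ is superadditive on $[0,\pi]$. For $0\le s\le4$ define the closed convex cone
\[
\C_s:=\Big\{h\in\W:\ h_1\ge0,\quad-\frac{3s}{32}h_1\le h_3\le0,\quad\sum_{l\ge5}|h_l|\le\frac s{64}h_1\Big\}.
\]
A nonzero element of $\C_{s_i}$ is a positive multiple of
\begin{equation}\label{e.norm}
h^i=e_1-\varepsilon_ie_3+r_i,\qquad0\le\varepsilon_i\le3s_i/32,\qquad|r_i|\le s_i/64,
\end{equation}
where $r_i$ contains only harmonics $l\ge5$. We denote by $\sigma_1,\sigma_2,\dots$ the elementary symmetric functions of the $\varepsilon_i$.

\begin{lemma}\label{l.three}
If $s_1+s_2+s_3\le4$, then $F=h^1h^2h^3$ satisfies
\[
F_1\ge\tfrac58,\qquad0\le F_3\le\tfrac38F_1,\qquad\sum_{l\ge5}|F_l|\le\tfrac5{16}F_1 .
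\]
\end{lemma}

\begin{proof}
Here $\sigma_2\le\sigma_1\le\frac38$, $\sigma_3\le\frac1{512}$ and $\sum|r_i|\le\frac1{16}$. Write $F=F^0+e_1^2\sum r_i+R$, where $F^0:=\prod(e_1-\varepsilon_ie_3)$. Explicitly,
\[
4F^0=(3-\sigma_1+2\sigma_2)e_1+(1-2\sigma_1-3\sigma_3)e_3-(\sigma_1-\sigma_2)e_5+\sigma_2e_7-\sigma_3e_9 .
\]
Put $d:=\sigma_1+\frac1{16}\le\frac7{16}$. By telescoping, $F-F^0$ is the sum over $i$ of $r_i$ times a product of two factors, and this product differs from $e_1^2$ by at most $d+d^2/4$. Hence $|R|\le d/14\le\frac1{32}$. The term $e_1^2\sum r_i$ has norm at most $\frac1{16}$, no first harmonic, and a third harmonic of size at most $\frac1{64}$. Therefore
\begin{align*}
4F_1&\ge3-\sigma_1-4|R|\ge\tfrac52,\\
4F_3&\ge1-\tfrac34-\tfrac3{512}-\tfrac1{16}-\tfrac18>0,\\
4(3F_1-8F_3)&\ge\tfrac12+13\sigma_1-44|R|\ge\tfrac12+13\sigma_1-\tfrac{22}7\big(\sigma_1+\tfrac1{16}\big)>0,\\
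4\textstyle\sum_{l\ge5}|F_l|&\le\tfrac38+\tfrac1{512}+\tfrac14+\tfrac18<\tfrac5{16}\cdot\tfrac52 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l.four}
If $s_i\le4$ for $i=1,\dots,4$, then $\overline{h^1h^2h^3h^4}\ge\frac1{16}$.
\end{lemma}

\begin{proof}
The mean of $\prod(e_1-\varepsilon_ie_3)$ is $\frac18(3-\sigma_1+2\sigma_2+3\sigma_4)$. This is affine in each $\varepsilon_i\in[0,\frac38]$, so its minimum is attained at a vertex of the cube. The minimum is $\frac18\cdot\frac{81}{32}>\frac5{16}$, attained when exactly two of the $\varepsilon_i$ equal $\frac38$. By telescoping, the rest is a sum of four terms $\overline{r_iP_i}$ with $|P_i-e_1^3|\le(\frac{23}{16})^3-1<2$. Since $\overline{r_ie_1^3}=0$, each has modulus at most $\frac12|r_i|\,|P_i-e_1^3|\le\frac1{16}$.
\end{proof}

\begin{proof}[Proof that $\Theta(a)>0$ for $0<a\le1$]
By the proof of Lemma \ref{l.inner}, $g$ is the limit of the iterates of
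\[
h\longmapsto\beta\kappa^2D_0(\kappa)^{-1}\,\Ex\big[h(\kappa t_1)h(\kappa t_2)h(\kappa t_3)\big],
\]
starting from $h=e_1$. Suppose that $h(\kappa)\in\C_{s(\kappa)}$ on $[0,\pi]$. Fix $\kappa\in(0,\pi]$ and let $s=s(\kappa)$. By superadditivity and Lemma \ref{l.three}, the expectation $F$ satisfies $0\le F_3\le\frac38F_1$ and $\sum_{l\ge5}|F_l|\le\frac5{16}F_1$. Up to the positive factor $a/s$, the operator $D_0(\kappa)^{-1}$ fixes $F_1$ and multiplies $F_l$ by $-s/(l^2-1-s)$ for $l\ge3$. Now
\[
\frac s{8-s}\cdot\frac38\le\frac{3s}{32},\qquad\frac s{24-s}\cdot\frac5{16}\le\frac s{64},
\]
so the image lies in $\C_s$. By induction and closedness, $g(\kappa)\in\C_{s(\kappa)}$ on $[0,\pi]$.

Lemma \ref{l.three} also gives $g_1(\kappa)\ge\frac58\beta\,\Ex\prod_ig_1(\kappa t_i)$. Since $g_1(0)=1$, the function $g_1$ cannot have a first zero in $[0,\pi]$. By Lemma \ref{l.four},
\[
\Theta(a)\ge\tfrac1{16}\,(g_1\mathbf 1_{[0,\pi]})^{*4}(2\pi)>0 .\qedhere
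\]
\end{proof}

\end{document}
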